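\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\title[Packing spectra on Bedford-McMullen carpets]{A short proof of the Jordan-Rams theorems on packing spectra for Bedford-McMullen carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Xs}{X^{\mathrm{symb}}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{abstract}
Jordan and Rams showed that the packing spectrum of a Bernoulli measure on a Bedford-McMullen carpet typically stays below the packing dimension of the carpet, and that on carpets with two rows it can depend discontinuously on the measure. We give short proofs of both results. At the discontinuity, the upper and lower bounds follow from a single identity. We also correct the original statement, whose strict inequality fails at exactly one value of the local dimension.
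\end{abstract}
\maketitle

\section{Introduction}

This note concerns the local dimensions of a Bernoulli measure $\mu$ on a Bedford-McMullen carpet \cite{B}, \cite{M}. Let $X_\alpha$ be the set where $\mu$ has local dimension $\alpha$, and let $\Xs_\alpha$ be its analogue for approximate squares. The Hausdorff dimension of these sets was found by King \cite{K}, whose separation assumption was removed in \cite{JR1}. Their packing dimension is less well understood. Olsen \cite{O} conjectured that it is given by a Legendre transform, and Reeve \cite{R} disproved this; a further counterexample appears in \cite{BS}. The subject is surveyed in \cite{Fr}.

Jordan and Rams \cite{JR2} proved two theorems on the packing spectrum. The first gives a necessary condition, and a sufficient one, for it to reach the packing dimension of the carpet. The second treats carpets with two rows and measures which are equidistributed in each row. Here the packing and Hausdorff spectra agree, except for one measure at which the packing spectrum jumps. Our purpose is to give simpler proofs of both, as Theorems \ref{thm:1} and \ref{thm:2}. The proofs in \cite{JR2} are the only earlier ones we know.

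One correction is needed. For the exceptional measure, \cite[Theorem 2.4]{JR2} asserts that $\dim_H X_\alpha<\dim_P X_\alpha$ at every interior point $\alpha$ of the spectrum. This is false when $\alpha$ is the dimension of $\mu$, see Remark \ref{rem}. We prove the inequality at every other interior point, together with all the remaining assertions of both theorems.

The main simplification is in the exceptional case. In \cite{JR2} one counts words with oscillating digit frequencies, optimises over the amplitude and the phase of the oscillation, and then gives separate arguments for the two bounds. We instead attach a product measure to each scale. When its one parameter is a critical point of an explicit concave function, this measure gives the same mass, to exponential order, to the approximate square around \emph{every} point of the symbolic level set (Lemma \ref{lem:key}). Both bounds follow at once. In the other cases, the iteration of frequencies is replaced by taking one upper limit. For the first theorem, one application of Hoeffding's inequality replaces seven nongenericity conditions and their covering estimates. The Hausdorff spectrum and the dimension of frequency sets, which \cite{JR2} imports from \cite{JR1} and \cite{GL}, are obtained along the way.

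No result of \cite{JR2} is assumed, but several ideas come from there. These are the comparison of the levels $\sigma N$ and $N$, the measure with alternating frequencies, and the inclusion in Lemma \ref{lem:incl}, with the device of looking beyond the end of a long run of equal digits. The measure used for the second part of Theorem \ref{thm:1} is of the kind constructed by Reeve \cite{R}. Estimating dimension by an auxiliary measure goes back to Billingsley \cite{Bi} and, for carpets, to McMullen \cite{M}.

\section{Notation and results}

Fix integers $2\le m<n$ and a set $D\subseteq\{0,\dots,m-1\}\times\{0,\dots,n-1\}$ with $L_0=|D|\ge2$. Put $\sigma=\log m/\log n$. \emph{All logarithms are to base $m$.} Let $n_i$ be the number of digits $(i,j)\in D$ in row $i$, and let $L_1$ be the number of nonempty rows. For $\omega=(i_k,j_k)_{k\ge1}\in\Sigma=D^\N$ put
\[
\pi\omega=\sum_{k\ge1}(j_kn^{-k},i_km^{-k}).
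\]
The carpet is $\Lambda=\pi\Sigma$.

At a real level $t\ge1$, the \textbf{row word} of $\omega$ is $i_1\dots i_{\lfloor t\rfloor}$ and its \textbf{column word} is $j_1\dots j_{\lfloor\sigma t\rfloor}$. The sequences sharing both words with $\omega$ form the \textbf{approximate square} $C_t(\omega)$. Two squares of integer level $N$ are \textbf{neighbours} if their row words, read as integers in base $m$, differ by at most one, and so do their column words in base $n$. A square has at most nine neighbours, itself included. The two words locate $\pi C_N(\omega)$ in a grid of rectangles with sides between $m^{-N}$ and $nm^{-N}$. Hence, for open balls, the union $U_N(\omega)$ of the neighbours of $C_N(\omega)$ satisfies
\begin{equation}\label{balls}
\pi^{-1}B(\pi\omega,m^{-N})\subseteq U_N(\omega)\subseteq\pi^{-1}B(\pi\omega,4nm^{-N}).
\end{equation}
We will also use that consecutive integers in base $m$ are written as
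\begin{equation}\label{carry}
W\,d\,(m-1)\dots(m-1)\qquad\text{and}\qquad W\,(d+1)\,0\dots0
\end{equation}
for some word $W$ and letter $d$, and similarly in base $n$.

Recall that $\dim_PF$ is the infimum of $\sup_k\overline{\dim}_BF_k$ over countable covers of $F$ by compact sets $F_k$, and that $\dim_HF\le\dim_PF$ \cite[Chapter 2]{F}. For a probability measure $\nu$ on $\Sigma$ put
\[
I_t(\nu,\omega)=-\frac1t\log\nu(C_t(\omega)).
\]
Since the squares are nested, $I_t(\nu,\omega)$ has the same upper and lower limits along the reals as along the integers. The following lemma is standard. Note that in (a) the measure may change with the level.

\begin{lem}\label{lem:dim}
Let $\Omega\subseteq\Sigma$ be a Borel set and let $\nu,\nu_1,\nu_2,\dots$ be probability measures on $\Sigma$.
\begin{enumerate}
\item[(a)] If $\limsup I_N(\nu_N,\omega)\le s$ for all $\omega\in\Omega$, then $\dim_P\pi\Omega\le s$.
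\item[(b)] If $\nu(\Omega)=1$ and $\limsup I_N(\nu,\omega)\ge s$ for $\nu$-almost all $\omega$, then $\dim_P\pi\Omega\ge s$.
\end{enumerate}
Both statements remain true with $\liminf$ and $\dim_H$ in place of $\limsup$ and $\dim_P$.
\end{lem}

\begin{proof}
(a) Let $r>s$. At most $m^{rN}$ squares of level $N$ have $\nu_N$-measure at least $m^{-rN}$. The sequences lying in such a square for all $N\ge N_0$ project to a set of upper box dimension at most $r$. Those which do so for infinitely many $N$ project to a set of Hausdorff dimension at most $r$.

(b) Suppose $\dim_P\pi\Omega<r<r'<s$. Then $\nu(\pi^{-1}F)>0$ for some compact $F$ with $\overline{\dim}_BF<r$. By \eqref{balls}, $\pi^{-1}F$ meets $O(m^{rN})$ squares of level $N$. Those of measure below $m^{-r'N}$ have total measure $O(m^{(r-r')N})$. The Borel-Cantelli lemma gives $\limsup I_N(\nu,\omega)\le r'$ almost everywhere on $\pi^{-1}F$, a contradiction. For Hausdorff dimension, take $r<s$ and restrict $\nu$ to a set of positive measure on which $I_N(\nu,\omega)\ge r$ for all $N\ge N_0$. By \eqref{balls}, the mass distribution principle applies to the projection of this measure, with exponent $r$.
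\end{proof}

Let $(p_{ij})_{(i,j)\in D}$ be a positive probability vector and put $q_i=\sum_jp_{ij}$. Let $\tilde\mu$ be the corresponding Bernoulli measure on $\Sigma$, and let $\mu=\tilde\mu\circ\pi^{-1}$. Define
\begin{equation}\label{f}
f_\omega(t)=-\log\tilde\mu(C_t(\omega))=-\sum_{k\le\sigma t}\log p_{i_kj_k}-\sum_{\sigma t<k\le t}\log q_{i_k}.
\end{equation}
The level sets of the \textbf{real} and \textbf{symbolic local dimension} are
\begin{gather*}
X_\alpha=\Big\{x\in\Lambda:\lim_{r\to0}\frac{\log\mu(B(x,r))}{\log r}=\alpha\Big\},\\
\Xs_\alpha=\pi\Sigma_\alpha,\qquad\text{where}\quad\Sigma_\alpha=\{\omega:f_\omega(t)/t\to\alpha\}.
\end{gather*}
Lower bounds for both sets will come from measures on
\[
\Sigma_\alpha^*=\Sigma_\alpha\cap\pi^{-1}X_\alpha.
\]
These measures are carried by uniquely coded points, so the results do not depend on how points with several codings are assigned to $\Xs_\alpha$.

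Put $g_\omega(N)=\min\{f_\eta(N):\eta\in U_N(\omega)\}$. This is at most $f_\omega(N)$ and depends only on $C_N(\omega)$. Since $\tilde\mu(U_N(\omega))$ lies between $m^{-g_\omega(N)}$ and $9m^{-g_\omega(N)}$, \eqref{balls} gives
\begin{equation}\label{g}
\pi\omega\in X_\alpha\iff g_\omega(N)/N\to\alpha.
\end{equation}
We also recall that for any finite measure and any $\alpha\ge0$,
\begin{equation}\label{general}
\dim_PX_\alpha\le\alpha,\qquad\text{and}\qquad\dim_HX_\alpha\ge\alpha\ \text{ if }\ \mu(X_\alpha)>0,
\end{equation}
see \cite[Proposition 2.3]{F}.

The first theorem involves two probability vectors $v^0,v^1$ on $D$, given by $v^0_{ij}=1/L_0$ and $v^1_{ij}=1/(n_iL_1)$. For $k=0,1$ put
\[
A_k=\sum_{(i,j)\in D}v^k_{ij}\log q_i,\qquad B_k=\sum_{(i,j)\in D}v^k_{ij}\log p_{ij}.
\]

\begin{thm}[{\cite[Theorem 2.3]{JR2}}]\label{thm:1}
\leavevmode
\begin{enumerate}
\item If $A_0\ne A_1$, then $\dim_P\bigcup_\alpha(X_\alpha\cup\Xs_\alpha)<\dim_P\Lambda$.
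\item If $A_0=A_1$ and $B_0=B_1$, then for $\alpha_0=-\sigma B_0-(1-\sigma)A_0$ we have
\[
\dim_PX_{\alpha_0}=\dim_P\Xs_{\alpha_0}=\dim_P\Lambda.
\]
\end{enumerate}
\end{thm}

For the second theorem, suppose that exactly two rows are nonempty, and call them row $0$ and row $1$ whatever their positions. Let $\mathcal M$ be the family of measures with $p_{ij}=q_i/n_i$. Put
\[
a=\log(q_0/q_1),\qquad b=\sigma\log(n_0/n_1),
\]
and call $\mu\in\mathcal M$ \textbf{exceptional} if $a=-b\ne0$. For $P\in[0,1]$ define
\begin{align*}
H(P)&=-P\log P-(1-P)\log(1-P),\\
\ell(P)&=\sigma\big(P\log n_0+(1-P)\log n_1\big),\\
h(P)&=H(P)+\ell(P),\\
\alpha(P)&=-P\log q_0-(1-P)\log q_1+\ell(P).
\end{align*}
The last function is affine with slope $b-a$. We denote its range by $[\alpha_{\min},\alpha_{\max}]$. Each $\alpha$ in this interval equals $\alpha(P)$ for a unique $P$, unless $a=b$, in which case we choose $P=q_0$. For $|\delta|\le\min(P,1-P)$ put
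\[
Y(\delta)=\frac{H(P+\delta)+\sigma H(P-\delta)-(1-\sigma)b\delta}{1+\sigma}+\ell(P).
\]

\begin{thm}[{\cite[Theorem 2.4]{JR2}, corrected}]\label{thm:2}
Let $\mu\in\mathcal M$ and $\alpha=\alpha(P)\in[\alpha_{\min},\alpha_{\max}]$. Then $\dim_HX_\alpha=\dim_H\Xs_\alpha=h(P)$, and the following hold.
\begin{enumerate}
\item If $\mu$ is not exceptional, then $\dim_PX_\alpha=\dim_P\Xs_\alpha=h(P)$.
\item If $\mu$ is exceptional, then $\dim_PX_\alpha=\dim_P\Xs_\alpha=\max Y$. This equals $h(P)$ for $\alpha\in\{\alpha_{\min},\alpha(q_0),\alpha_{\max}\}$, and is strictly greater than $h(P)$ for all other $\alpha$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem}
The interior value $\alpha(q_0)$ is not excluded from the strict inequality in \cite{JR2}, but it has to be. It is the local dimension at $\mu$-almost every point, for instance by Lemma \ref{lem:ld} below. So \eqref{general} forces
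\[
\dim_HX_{\alpha(q_0)}=\dim_PX_{\alpha(q_0)}=\alpha(q_0).
\]
\end{rem}

\section{Proof of Theorem \ref{thm:1}}

Under a product measure, both $f_\omega(N)$ and $g_\omega(N)$ concentrate around one value. For the uniform measure on the squares of level $N$, the condition $A_0\ne A_1$ makes the typical local dimensions at levels $\sigma N$ and $N$ different. Points where a local dimension exists must then lie in an exponentially small proportion of the squares. We begin with the concentration estimate, writing $e_\nu(N)=\int f_\omega(N)\,d\nu(\omega)$.

\begin{lem}\label{lem:ld}
Given $\theta,\epsilon>0$, there are $c>0$ and $N_0$ with the following property. Let $\nu$ be a product measure on $\Sigma$, each factor of which gives every digit probability at least $\theta$. For $N\ge N_0$, both $f_\omega(N)$ and $g_\omega(N)$ are within $\epsilon N$ of $e_\nu(N)$ outside a union of level $N$ squares of $\nu$-measure at most $m^{-cN}$.

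In particular, if $e_\nu(N)/N\to\alpha$ for such a measure, then $\nu(\Sigma_\alpha^*)=1$.
\end{lem}

\begin{proof}
By \eqref{f}, $f_\omega(N)$ is a sum of $N$ independent variables with values in $[0,K]$, where $K=\max|\log p_{ij}|$. By Hoeffding's inequality \cite{H}, such a sum differs from its mean by more than $\epsilon N/2$ with probability at most $2\exp(-\epsilon^2N/(2K^2))$.

Suppose that $f_\omega(N)-g_\omega(N)>\epsilon N/2$. Then some neighbour differs from $C_N(\omega)$ in more than $R=\epsilon N/(4K)$ letters of the row word or of the column word. By \eqref{carry}, that word of $\omega$ ends in at least $R-1$ equal letters. The coordinate concerned takes at least two values on $D$, so each letter repeats its predecessor with conditional probability at most $1-\theta$. This event therefore has probability at most $2(1-\theta)^{R-2}$.

The last assertion follows from the Borel-Cantelli lemma and \eqref{g}.
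\end{proof}

Let $\lambda_N$ be the product measure with factor $v^0$ at the positions up to $M=\lfloor\sigma N\rfloor$ and factor $v^1$ afterwards. It gives every square of level $N$ the measure $L_0^{-M}L_1^{M-N}$. Thus for every $\omega$,
\[
I_N(\lambda_N,\omega)\to s:=\sigma\log L_0+(1-\sigma)\log L_1.
\]
Let $\lambda$ be the product measure with factor $v^1$ at the positions in $\bigcup_k(\sigma k!,k!]$ and factor $v^0$ elsewhere. For large $k$, the factors of $\lambda$ and $\lambda_{k!}$ agree on $((k-1)!,k!]$, so $I_{k!}(\lambda,\omega)\to s$ for every $\omega$. Lemma \ref{lem:dim} now gives $\dim_P\pi\Omega=s$ whenever $\lambda(\Omega)=1$. In particular we recover the known formula $\dim_P\Lambda=s$.

Suppose that $A_0\ne A_1$. By \eqref{f},
\[
\frac{e_{\lambda_N}(M)}M\to-\sigma B_0-(1-\sigma)A_0,\qquad
\frac{e_{\lambda_N}(N)}N\to-\sigma B_0-(1-\sigma)A_1.
\]
Apply Lemma \ref{lem:ld} to $\lambda_N$ at the levels $M$ and $N$, with $\epsilon=(1-\sigma)|A_0-A_1|/4$. For large $N$ we obtain a union $Z_N$ of level $N$ squares, with $\lambda_N(Z_N)\le2m^{-cM}$, outside which
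\[
\Big|\frac{f_\omega(N)}N-\frac{f_\omega(M)}M\Big|>\epsilon
\qquad\text{and}\qquad
\Big|\frac{g_\omega(N)}N-\frac{g_\omega(M)}M\Big|>\epsilon.
\]
So if either $f_\omega(N)/N$ or $g_\omega(N)/N$ converges, then $\omega\in Z_N$ for all large $N$. By \eqref{g} and Lemma \ref{lem:dim}(a), applied to the conditional measures $\lambda_N(\,\cdot\mid Z_N)$,
\[
\dim_P\bigcup_\alpha(X_\alpha\cup\Xs_\alpha)\le s-c\sigma.
\]

Suppose instead that $A_0=A_1$ and $B_0=B_1$. Each term of \eqref{f} then has the same mean under $v^0$ and $v^1$, so $e_\lambda(N)/N\to\alpha_0$. By Lemma \ref{lem:ld} we have $\lambda(\Sigma_{\alpha_0}^*)=1$, and hence $\dim_P\pi\Sigma_{\alpha_0}^*=s$. \qed

\section{Proof of Theorem \ref{thm:2}}

We first reduce the upper bounds to the symbolic setting. We then treat the sequences whose row frequencies converge, which settles part 1, and finish with the exceptional measure.

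Fix $\mu\in\mathcal M$ and $\alpha=\alpha(P)$. Given $\omega$, let $S(N)$ be the number of its first $N$ digits which lie in row $0$. Extend $S$ to $[0,\infty)$ by linear interpolation, and put
\[
u(t)=S(t)/t-P,\qquad E(t)=t\big(b\,u(\sigma t)-a\,u(t)\big).
\]
Then \eqref{f} becomes
\begin{equation}\label{fE}
f_\omega(t)=-\sum_{k\le t}\log q_{i_k}+\sum_{k\le\sigma t}\log n_{i_k}=\alpha t+E(t)+O(1).
\end{equation}
In particular $f_\omega(t)$ depends only on the row word, and
\begin{equation}\label{level}
\omega\in\Sigma_\alpha\iff b\,u(\sigma t)-a\,u(t)\to0.
\end{equation}
The function $E$ is Lipschitz and piecewise linear, with
\begin{equation}\label{slope}
E'(t)=b\big(S'(\sigma t)-P\big)-a\big(S'(t)-P\big),\qquad S'\in\{0,1\}.
\end{equation}

\subsection{Real and symbolic local dimensions}

Call an integer level $t$ \textbf{bad} for $\omega$ if the minimum defining $g_\omega(t)$ is attained at a neighbour whose row word first differs from that of $\omega$ at a position $N\le t-2$. At all other levels, $g_\omega(t)=f_\omega(t)+O(1)$.

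At a bad level, \eqref{carry} shows that the letters $d$, $d+1$, $0$ and $m-1$ all occur as rows. Hence $m=2$, and the two row words are $W01\dots1$ and $W10\dots0$ in some order. Thus $N$ is the last position before $t$ with $i_N\ne i_t$, and $i_{t-1}=i_t$. It follows that consecutive bad levels have the same $N$, and that a sequence which stays in one row has no bad levels.

\begin{lem}\label{lem:incl}
If $a\ne b$, then $X_\alpha\subseteq\Xs_\alpha$.
\end{lem}

\begin{proof}
Let $\pi\omega\in X_\alpha$. Suppose first that all large levels are bad. Choose a sequence from the minimising neighbour at each such level, and let $\eta$ be a limit point of these sequences. Then $\pi\eta=\pi\omega$. The row words of these neighbours extend one another, so $f_\eta(t)=g_\omega(t)$ for all large integers $t$. Hence $\eta\in\Sigma_\alpha$ by \eqref{g}.

Otherwise we show that $\omega\in\Sigma_\alpha$. By \eqref{g} and \eqref{fE},
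\begin{equation}\label{gap}
E(t)=f_\omega(t)-g_\omega(t)+o(t)
\end{equation}
along the integers. So $\liminf E(t)/t\ge0$, and $E(t)=o(t)$ along the levels which are not bad. If $\omega\notin\Sigma_\alpha$, there are therefore $\epsilon>0$ and arbitrarily large bad levels $t_0$ with $E(t_0)\ge2\epsilon t_0$. Let $t_1+1$ be the first level after $t_0$ which is not bad. Then $E(t_1)=o(t_1)$ as $t_0\to\infty$.

The levels $t_0,\dots,t_1$ share one $N$. Passing to a subsequence and renaming the rows if necessary, we may assume that $\omega$ stays in row $0$ on $(N,t_1]$. At these levels \eqref{fE} gives $f_\omega(t)-g_\omega(t)=\Delta(t)+O(1)$, where
\[
\Delta(t)=-a(t-N)+b\max(t-N/\sigma,0).
\]
By \eqref{gap}, for large $t_0$,
\[
\Delta(N)=0,\qquad\Delta(t_0)\ge\epsilon t_0,\qquad\Delta(t_1)=o(t_1).
\]
The function $\Delta$ has only two slopes, first $-a$ and then $b-a\ne0$. Its slope is positive somewhere in $(N,t_0)$. It cannot be positive throughout $(t_0,t_1)$, because $\Delta(t_1)$ would then be at least a fixed positive multiple of $t_1$. Therefore
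\[
b<a<0\qquad\text{and}\qquad N<\sigma t_1.
\]
Now $\Delta(t_1)=(b-a)t_1+O(N)$, which gives $t_1=O(N)=O(t_0)$.

Suppose that $P<1$. On $(t_1,t_1/\sigma)$ we have $S'(\sigma t)=1$, so \eqref{slope} gives $E'(t)\le(b-a)(1-P)<0$. As $E(t_1)=o(t_1)$, this contradicts $\liminf E(t)/t\ge0$.

Suppose that $P=1$. On $(t_0,t_1)$ we have $S'(t)=1$, so \eqref{slope} gives $E'(t)\ge0$. Then $E(t_1)\ge2\epsilon t_0$, which contradicts $E(t_1)=o(t_1)=o(t_0)$.
\end{proof}

\subsection{Local dimensions and frequencies}

For $Q\in[0,1]$, let $\rho_Q$ be the probability vector on $D$ which gives mass $Q$ to row $0$ and is uniform within each row. Let $\mu_Q$ be the corresponding Bernoulli measure on $\Sigma$.

The measure of $C_t(\omega)$ under any product of such vectors is computed as follows. Take a block of $L$ positions with factor $\rho_Q$, $0<Q<1$, in which row $0$ has frequency $x$. Its rows contribute
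\begin{equation}\label{block}
-L\big(x\log Q+(1-x)\log(1-Q)\big)=L\big(H(Q)+H'(Q)(x-Q)\big)
\end{equation}
to minus the logarithm of the measure. The column word contributes
\begin{equation}\label{column}
\sum_{k\le\sigma t}\log n_{i_k}=t\big(\ell(P)+b\,u(\sigma t)\big)+O(1).
\end{equation}
In particular, for $0<Q<1$,
\begin{equation}\label{bern}
I_t(\mu_Q,\omega)=H(Q)+H'(Q)\big(P+u(t)-Q\big)+\ell(P)+b\,u(\sigma t)+o(1).
\end{equation}
This gives the case we need of the formula for frequency sets in \cite{N} and \cite{GL}.

\begin{lem}\label{lem:freq}
We have $\dim_P\pi\{\omega:u(t)\to0\}\le h(P)\le\dim_H\pi\Sigma_\alpha^*$.
\end{lem}

\begin{proof}
If $u(t)\to0$, then $I_t(\mu_Q,\omega)\to-P\log Q-(1-P)\log(1-Q)+\ell(P)$. For the first inequality, apply Lemma \ref{lem:dim}(a) and let $Q\to P$.

For the second, by Lemma \ref{lem:dim}(b) it is enough that $\mu_P$-almost every $\omega$ lies in $\Sigma_\alpha^*$ and satisfies $I_t(\mu_P,\omega)\to h(P)$. Under $\mu_P$, the variable $u(t)$ has mean zero and tends to zero almost surely. So for $0<P<1$ the two claims follow from Lemma \ref{lem:ld} and \eqref{bern}. For $P\in\{0,1\}$, almost every $\omega$ stays in one row. Then $u=0$, there are no bad levels, and $I_t(\mu_P,\omega)\to\ell(P)=h(P)$ by \eqref{column}.
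\end{proof}

Thus all four dimensions in Theorem \ref{thm:2} are at least $h(P)$.

\subsection{Proof of part 1 of Theorem \ref{thm:2}}

It remains to bound both packing dimensions by $h(P)$. Either $|a|\ne|b|$ or $a=b$.

Let $|a|\ne|b|$ and $\omega\in\Sigma_\alpha$. By \eqref{level},
\[
|a|\limsup|u(t)|=|b|\limsup|u(t)|,
\]
so $u(t)\to0$. Lemmas \ref{lem:incl} and \ref{lem:freq} give the bound.

Let $a=b$. Then $P=q_0$ and $h(P)=\alpha$. We have $\dim_PX_\alpha\le\alpha$ by \eqref{general}, and $\dim_P\Xs_\alpha\le\alpha$ by Lemma \ref{lem:dim}(a) with $\nu_N=\tilde\mu$. \qed

\subsection{Proof of part 2 of Theorem \ref{thm:2}}

Now $a=-b\ne0$. By Lemma \ref{lem:incl}, upper bounds are needed only for $\Xs_\alpha$, and \eqref{level} reads
\begin{equation}\label{flip}
\omega\in\Sigma_\alpha\iff u(t)+u(\sigma t)\to0.
\end{equation}
If $P\in\{0,1\}$, then $u$ does not change sign, so \eqref{flip} forces $u(t)\to0$. By Lemma \ref{lem:freq}, all four dimensions equal $h(P)=Y(0)=\max Y$.

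From now on let $0<P<1$. For $\omega\in\Sigma_\alpha$, \eqref{bern} and \eqref{flip} give
\[
I_t(\mu_P,\omega)+I_{\sigma t}(\mu_P,\omega)\to2h(P).
\]
Hence $\liminf I_t(\mu_P,\omega)\le h(P)$, and by Lemma \ref{lem:dim}(a) both Hausdorff dimensions equal $h(P)$.

We turn to packing dimension. Given $|\delta|<\min(P,1-P)$, put
\[
\chi(x)=(-1)^r\delta\qquad\text{for }x\in(\sigma^{r+1},\sigma^r],\ r\in\Z,
\]
so that $\chi(\sigma x)=-\chi(x)$. For $t\ge1$, let $\nu_t$ be the product measure on $\Sigma$ whose $k$th factor is $\rho_{P+\chi(k/t)}$.

\begin{lem}\label{lem:key}
For every $\omega\in\Sigma_\alpha$, as $t\to\infty$,
\[
I_t(\nu_t,\omega)=Y(\delta)+Y'(\delta)\big(w(t)-\delta\big)+o(1),
\]
where $P+w(t)$ is the average of $S'$ over $(\sigma t,t]$.
\end{lem}

\begin{proof}
Put $P_r=P+(-1)^r\delta$. Apply \eqref{block} to the blocks $(\sigma^{r+1}t,\sigma^rt]$, $r\ge0$, and add \eqref{column}. Rounding the ends of the blocks to integers costs $O(\log t)$ in total, so
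\begin{align*}
I_t(\nu_t,\omega)={}&(1-\sigma)\sum_{r\ge0}\sigma^r\Big[H(P_r)+H'(P_r)\big(w(\sigma^rt)-(-1)^r\delta\big)\Big]\\
&+\ell(P)+b\,u(\sigma t)+o(1).
\end{align*}
Since $(1-\sigma)w(t)=u(t)-\sigma u(\sigma t)$, condition \eqref{flip} gives
\[
u(\sigma t)=-\frac{1-\sigma}{1+\sigma}\,w(t)+o(1),\qquad w(\sigma^rt)=(-1)^rw(t)+o(1)
\]
for each fixed $r$. The square brackets are uniformly bounded, so we may substitute term by term. Summing over even and odd $r$ separately, we get
\begin{align*}
I_t(\nu_t,\omega)={}&\frac{H(P+\delta)+\sigma H(P-\delta)-(1-\sigma)b\,w(t)}{1+\sigma}+\ell(P)\\
&+\frac{H'(P+\delta)-\sigma H'(P-\delta)}{1+\sigma}\big(w(t)-\delta\big)+o(1).
\end{align*}
This is the stated formula.
\end{proof}

The function $Y$ is strictly concave, and $Y'$ tends to $+\infty$ and $-\infty$ at the left and right ends of its domain. So it attains its maximum at a unique point $\delta$, which is interior and satisfies $Y'(\delta)=0$. With this choice of $\delta$, the lemma says that
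\begin{equation}\label{main}
I_t(\nu_t,\omega)\to\max Y\qquad\text{for every }\omega\in\Sigma_\alpha.
\end{equation}
Lemma \ref{lem:dim}(a) immediately gives $\dim_P\Xs_\alpha\le\max Y$.

For the lower bound we use $\nu_1$. Under this measure $S(t)-Pt$ has mean $\int_0^t\chi(x)\,dx+O(\log t)$. Hence $u(t)+u(\sigma t)$ has mean
\[
\int_0^1\big(\chi(tx)+\chi(\sigma tx)\big)\,dx+o(1)=o(1).
\]
By \eqref{fE} we have $e_{\nu_1}(N)/N\to\alpha$, so $\nu_1(\Sigma_\alpha^*)=1$ by Lemma \ref{lem:ld}. Since $\nu_t=\nu_1$ whenever $t$ is a power of $\sigma^{-2}$, \eqref{main} shows that $\limsup I_t(\nu_1,\omega)\ge\max Y$ on $\Sigma_\alpha^*$. Lemma \ref{lem:dim}(b) gives $\dim_P\pi\Sigma_\alpha^*\ge\max Y$. Thus both packing dimensions equal $\max Y$.

Finally, $Y(0)=h(P)$, and since $b=-a=H'(q_0)$,
\[
Y'(0)=\frac{1-\sigma}{1+\sigma}\big(H'(P)-H'(q_0)\big).
\]
As $H'$ is strictly decreasing, $\max Y>h(P)$ exactly when $P\ne q_0$. \qed

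\end{document}
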